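\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\allowdisplaybreaks

\begin{document}

\title[Compressible flows with large external forces]
{Global Attractor and Time-Periodic Solutions of the Two-Dimensional Compressible Navier--Stokes Equations with Large External Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the barotropic Navier--Stokes equations with constant shear viscosity, bulk viscosity $\rho^\beta$ and pressure $\rho^\ga$, in a simply connected planar domain with slip boundary conditions. The fluid is driven by a Lipschitz force of arbitrary size, which need not be a gradient or decay in time. For all $\beta>1$ and $\ga>1$ we prove that there is an absorbing ball for $\|\rho\|_{L^\infty}+\|u\|_{H^1}$, that there is a compact attractor, and that every time-periodic force admits a time-periodic solution with bounded density. Vacuum is allowed. The density bound comes from a pointwise representation of the effective viscous flux by a truncated pull-back Green's function, whose leading singularity is cancelled by the slip condition. Compactness comes from a convex functional which shows that the density forgets its past at an algebraic rate.
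\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Om\subset\mathbb R^2$ be a bounded, simply connected, smooth domain with outer normal $n$. We study the forced system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-\na((\mu+\lambda)\dv u)+\na P=\rho f,
\end{cases}
\end{equation}
for the density $\rho\ge0$ and the velocity $u$, where
\begin{equation}\label{law}
\mu>0\ \text{is constant},\qquad \lambda=\rho^\beta,\qquad P=\rho^\ga,\qquad \beta>1,\quad\ga>1.
\end{equation}
The force $f\in W^{1,\infty}(\Om\times\mathbb R)$ is given. The boundary and initial conditions are
\begin{equation}\label{bc}
u\cdot n=0,\quad \curl u=0\quad\text{on }\partial\Om,
\end{equation}
\begin{equation}\label{ic}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad \int_\Om\rho_0\,dx=M>0.
\end{equation}

For constant viscosities in several dimensions, the theory of persistent forcing has two branches. For small forces, Valli \cite{V} constructed regular time-periodic solutions. For large forces one works with the weak solutions of Lions \cite{L}. In that class, under lower bounds on $\ga$, Feireisl, Matu\v s\r u-Ne\v casov\'a, Petzeltov\'a and Stra\v skraba \cite{FMPS} found time-periodic solutions, and Feireisl and Petzeltov\'a \cite{FP1,FP2} obtained absorbing sets for the energy and asymptotic compactness. These results give no pointwise bound on the density. Such a bound is available in one dimension, where Hoff and Ziane \cite{HZ} constructed the attractor, and for steady flows; see \cite{L,MP}.

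The law \eqref{law} was introduced by Vaigant and Kazhikhov \cite{VK}, who proved global regularity for large planar data when $f=0$ and $\beta>3$. Huang and Li \cite{HL} reached $\beta>4/3$ on the torus. Fan, Li and Li \cite{FLL} treated bounded domains by pulling back the Green's function of the disc, and Lei \cite{Lei} carried this method over to axisymmetric flows in three dimensions. Time-independent density bounds for $\beta>4/3$ are due to Fan, Li and Wang \cite{FLW}. Recently Fan, Jiang, Li and L\"u \cite{FJLL1,FJLL2} lowered the threshold to $\beta>1$, and global existence for $\beta=1$ was obtained on the torus \cite{FHL} and in the plane \cite{LLY}. The time-independent bounds in these works concern unforced flows. Such flows have finite total dissipation on $(0,\infty)$ and come to rest.

A non-conservative force can keep the fluid in motion, and the total dissipation is then infinite. We ask whether the density still remains bounded, whether the dynamics has an attractor, and whether large periodic forces produce periodic flows with bounded density. We answer all three questions affirmatively. To our knowledge, none of them had been settled for large forces in a multidimensional compressible Navier--Stokes system without symmetry.

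We write $\int=\int_\Om dx$, $\bar g=|\Om|^{-1}\int g$, $\|\cdot\|_p=\|\cdot\|_{L^p(\Om)}$, $\na^\perp=(-\partial_2,\partial_1)$ and $\dot g=D_tg=g_t+u\cdot\na g$. We also set
\[
d=\dv u,\quad \om=\partial_1u_2-\partial_2u_1,\quad h=2\mu+\lambda,\quad k=1/h,\quad a=\dot u-f,
\]
\[
G=hd-P,\qquad \theta(r)=2\mu\log r+r^\beta/\beta .
\]
The function $G$ is the effective viscous flux. For $\rho>0$, system \eqref{ns} reads
\begin{equation}\label{main}
D_t\theta(\rho)+\rho^\ga=-G,\qquad \rho a=\na G+\mu\na^\perp\om .
\end{equation}

\begin{definition}
The data are \emph{regular} if $\rho_0,u_0\in H^2$, $\min\rho_0>0$ and $u_0$ satisfies \eqref{bc}. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{ns}--\eqref{ic} with
\[
0<\rho\in C([0,T];H^2),\quad u\in C([0,T];H^2)\cap L^2(0,T;H^3),\quad u_t\in L^2(0,T;H^1).
\]
A \emph{bounded solution} on an interval $I$ is a distributional solution of \eqref{ns} with $u\cdot n=0$ such that, for all compact intervals $J\subset I$,
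\[
0\le\rho\in L^\infty(\Om\times J)\cap C(J;L^1),\quad u\in L^\infty(J;H^1),\quad \rho u\in C(J;H^{-1}),
\]
\[
G\in L^2(J;H^1),\quad \om\in L^2(J;H^1_0),\quad G,\om\in L^1(J;W^{1,4}).
\]
\end{definition}

Our first theorem provides the absorbing ball.

\begin{theorem}\label{t1}
Assume \eqref{law}. There is $B_*$, depending only on $\Om,\mu,\beta,\ga,M$ and $\|f\|_{L^\infty}$, with the following property. Let
\begin{equation}\label{B}
\rho_0\ge0,\qquad u_0\cdot n=0\ \text{on }\partial\Om,\qquad \|\rho_0\|_\infty+\|u_0\|_{H^1}\le B .
\end{equation}
Then \eqref{ns}--\eqref{ic} has a bounded solution on $[0,\infty)$, and
\begin{equation}\label{abs}
\|\rho(t)\|_\infty+\|u(t)\|_{H^1}\le
\begin{cases}C(B)&\text{for }t\ge0,\\ B_*&\text{for }t\ge t_*(B).\end{cases}
\end{equation}
Here $C(B)$ and $t_*(B)$ depend only on $B$ and the parameters listed above. For regular data this solution is the unique global strong solution.
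\end{theorem}

The second theorem describes the large-time dynamics.

\begin{theorem}\label{t2}
Assume \eqref{law} and fix $M$. There is a nonempty compact set $\mathcal A\subset L^1\times H^1$ with the following properties.

1) (Attraction) For every $B$, the distance in $L^1\times H^1$ from $(\rho,u)(t)$ to $\mathcal A$ tends to zero as $t\to\infty$, uniformly over the solutions of Theorem \ref{t1} with data satisfying \eqref{B}.

2) (Regularity) On $\mathcal A$ we have $\|\rho\|_\infty+\|u\|_{H^1}\le B_*$, the functions $G$ and $\om$ are bounded in $H^1$, and $\rho$ has an upper semicontinuous representative.

3) (Invariance) If $f$ does not depend on $t$, then through each point of $\mathcal A$ passes a bounded solution on $\mathbb R$ which stays in $\mathcal A$.
\end{theorem}

The last theorem solves the time-periodic problem.

\begin{theorem}\label{t3}
Assume \eqref{law}, and let $f$ have period $T>0$ in time. For every $M>0$, system \eqref{ns}--\eqref{bc} has a $T$-periodic bounded solution on $\mathbb R$ with mass $M$.
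\end{theorem}

\begin{remark}
Neither positivity nor $H^1$ regularity of the density can be added to Theorem \ref{t3}. Let $\Om$ be convex and $f=(0,-g)$ with $g>0$ constant. The energy identity forces the periodic solution to be at rest, so that $\rho=(c-\frac{\ga-1}{\ga}gx_2)_+^{1/(\ga-1)}$. For large $g$ this function vanishes on an open set, and for $\ga\ge3$ it is then not in $H^1$.
\end{remark}

\begin{remark}
The range $\beta>1$ is the range of power laws covered in \cite{FJLL2} for unforced flows in bounded domains. We do not treat $\beta=1$, wall friction or domains with holes. We do not claim uniqueness of periodic solutions, or of bounded solutions with non-regular data.
\end{remark}

We outline the proofs. Let $R$ be an upper bound for the density. By \eqref{main}, we have to control $\int G\,dt$ along particle paths. Following \cite{FLL,Lei}, we represent $G$ by the pull-back Green's function, write the acceleration as a material derivative, and use $u\cdot n=0$ to cancel the singularity of the resulting commutator. We apply this only to the part of the kernel below a time-dependent length, and estimate the rest directly. The resulting bound (Lemma \ref{flux}) is essentially $R$ times the dissipation, and it holds on any time window. On windows of length $R^{(\beta-\ga)_+}$ the pressure dominates it. Hence any large bound $R$ is eventually improved to $R/2$.

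The usual proof of asymptotic compactness \cite{L,FP2} shows that a defect measure of the density decays. When $\lambda$ depends on $\rho$, the equation for this defect contains a term proportional to $G$, which has no sign. Instead, we compare $\rho$ with a second solution $r\ge\rho$ of the first equation in \eqref{main}, with the same $u$ and $G$. If $r$ starts from a constant, it has a controlled modulus of continuity. A functional equivalent to $\|r-\rho\|_1$ decays like $t^{-1/\ga}$, uniformly up to vacuum (Lemma \ref{comp}).

For the periodic problem we cannot add diffusion to the mass equation, because that would destroy \eqref{main}. We smooth the solution once per period instead. The functional just mentioned can be chosen convex in $\rho$, and so it survives the smoothing.

Section 2 collects the tools. Section 3 bounds the density, Section 4 contains the higher-order estimates, and Section 5 proves compactness. The theorems are proved in Section 6.

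\section{Preliminaries}

We use the classical local theory \cite{So,SS} in the $H^2$ form employed in \cite{FLL,Lei}. Those two papers state it for $f=0$. A Lipschitz force only adds a lower-order term to the linearized momentum equation.

\begin{lemma}\label{loc}
Regular data generate a unique strong solution on an interval whose length is bounded below in terms of $\|\rho_0\|_{H^2}$, $\|u_0\|_{H^2}$, $1/\min\rho_0$ and the fixed parameters.
\end{lemma}

The following estimates are standard; see \cite{FLL,NS,Y}.

\begin{lemma}
Let $v\cdot n=0$ on $\partial\Om$, $1<p<\infty$, $j\in\{0,1\}$ and $m_v=\|\dv v\|_\infty+\|\curl v\|_\infty$. Then
\begin{align}
\|v\|_{W^{j+1,p}}&\le C_p(\|\dv v\|_{W^{j,p}}+\|\curl v\|_{W^{j,p}}),\label{dc}\\
\|\na v\|_\infty&\le C(1+m_v)\log(e+\|v\|_{W^{2,4}}),\label{bkm}\\
|v(x)-v(y)|&\le Cm_v|x-y|\log(e+|x-y|^{-1}).\label{ll}
\end{align}
The orthogonal projection of $L^2$ onto gradients is bounded on $W^{j,p}$. For $p\ge2$, with $C$ independent of $p$,
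\begin{equation}\label{gn}
\|g\|_p\le C\sqrt p\,\|g\|_2^{2/p}\|g\|_{H^1}^{1-2/p}.
\end{equation}
\end{lemma}

Since $\om=0$ on $\partial\Om$, the field $\na^\perp\om$ is orthogonal to gradients. Thus \eqref{main} gives
\begin{equation}\label{ell}
\|\na G\|_{W^{j,p}}+\|\na\om\|_{W^{j,p}}\le C_p\|\rho a\|_{W^{j,p}} .
\end{equation}

Let $\varphi$ be a conformal map of $\Om$ onto the unit disc. It extends to a smooth diffeomorphism of the closures. With $\zeta=\varphi(x)$ and $\xi=\varphi(y)$, put
\[
K(x,y)=-\frac1{2\pi}\na_y\big(\log|\xi-\zeta|+\log|1-\bar\zeta\xi|\big).
\]
The next lemma is the cancellation of \cite{FLL,Lei}, in the form we need.

\begin{lemma}\label{green}
For $g\in W^{1,4}$, the function $g(x)-\int K(x,y)\cdot\na g(y)\,dy$ is constant. Moreover $|K|\le C|x-y|^{-1}$ and $|\na_xK|\le C|x-y|^{-2}$. If $u\cdot n=0$ on $\partial\Om$ and $\mathcal D=u(x)\cdot\na_x+u(y)\cdot\na_y$, then
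\begin{equation}\label{can}
|\mathcal DK(x,y)|\le C\|u\|_{C^{1/2}}|x-y|^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $-\frac1{2\pi}(\log|\xi-\zeta|+\log|1-\bar\zeta\xi|)$ has Laplacian $-\delta_\zeta$ in the disc and normal derivative $-1/2\pi$ on the circle. Green's formula and the conformal invariance of the Dirichlet integral give the first claim. In complex notation,
\[
K_1-iK_2=-\frac{\varphi'(y)}{2\pi}\Big(\frac1{\xi-\zeta}-\frac{\bar\zeta}{1-\bar\zeta\xi}\Big),\qquad
|1-\bar\zeta\xi|\ge\max\{|\xi-\zeta|,1-|\zeta|\}.
\]
This gives the bounds on $K$ and $\na_xK$. Let $v(\zeta)=\varphi'(x)(u_1+iu_2)(x)$. Then $\mathcal D(\xi-\zeta)=v(\xi)-v(\zeta)$ and
\[
\mathcal D(\bar\zeta\xi)=2\,\mathrm{Re}(\bar\zeta v(\zeta))+\overline{v(\zeta)}(\xi-\zeta)+\bar\zeta(v(\xi)-v(\zeta)).
\]
By the slip condition, $\mathrm{Re}(\bar\zeta v(\zeta))$ vanishes on the circle. Hence $|\mathcal D(\bar\zeta\xi)|\le C\|u\|_{C^{1/2}}|1-\bar\zeta\xi|^{1/2}$, and \eqref{can} follows.
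\end{proof}

Finally, we need a variant of Zlotnik's inequality \cite{Z}.

\begin{lemma}\label{ode}
Let $\mathcal I,\tau>0$ and $Y_*=\theta((2\mathcal I/\tau)^{1/\ga})+\mathcal I$. Suppose that $Y=\theta(r)$ satisfies $Y'+r^\ga=-g$ on $[0,\tau']$, where $\tau'\le\tau$, and that $|\int_s^tg|\le\mathcal I$ for all $s,t\in[0,\tau']$. Then $Y(t)\le Y(0)+\mathcal I$. If $\tau'=\tau$, then also
\[
Y(\tau)\le\max\{Y(0)-\mathcal I,\,Y_*\}.
\]
\end{lemma}

\begin{proof}
Clearly $Y(t)\le Y(s)+\mathcal I$ for $s\le t$. If $r^\ga\ge2\mathcal I/\tau$ throughout, then $Y(\tau)\le Y(0)-\mathcal I$. Otherwise use a time $s$ at which $r^\ga<2\mathcal I/\tau$.
\end{proof}

\section{A Priori Estimates (I): Upper Bound of the Density}

In this section $(\rho,u)$ is a strong solution of mass $M$, and $R\ge e$ is any constant with $\rho\le R$ on the time interval under consideration. The constants $c,C$ depend only on $\Om,\mu,\beta,\ga,M,\|f\|_{L^\infty}$, and on $\ep$ or $p$ when these appear. Define $\ka>0$ and $\nu\ge0$ by
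\[
(26\ka,\nu)=\begin{cases}(\beta-1,\ 0)&\text{if }\ga\ge\beta,\\ (\min\{\beta-\ga,\ga-1\},\ \ga-1)&\text{if }\ga<\beta.\end{cases}
\]
Set
\[
E=\int\Big(\frac12\rho|u|^2+\frac P{\ga-1}\Big),\quad D=\int(hd^2+\mu\om^2),\quad W=\int kP^2,\quad A=\|\sqrt\rho\,a\|_2,
\]
\[
N=e+\int\big(kG^2+\mu\om^2+Q(\rho)\big),\qquad Q(r)=r\int_0^r\frac{s^{2\ga-2}}{2\mu+s^\beta}\,ds .
\]
Elementary estimates give $ckP^2\le Q(\rho)\le C(\rho+kP^2)\log R$. Together with $d=k(G+P)$ and \eqref{dc}, this yields
\begin{equation}\label{eq}
c\|u\|_{H^1}^2\le D\le CN,\qquad N\le C(1+D+W)\log R .
\end{equation}
Conservation of mass gives $\bar k\ge c$ and $\|\rho\|_{1+\ka}\le CR^\ka$. In particular,
\begin{equation}\label{kin}
\int\rho|u|^2\le CR^\ka D .
\end{equation}

We shall use the following identity twice. Let $g_t+\dv(gu)=\Sigma$. Let $\phi$ and $\psi$ be the mean-zero solutions of $\Delta\phi=g-\bar g$ and $\Delta\psi=\dv(\rho u)$ with homogeneous Neumann conditions. Test the second equation in \eqref{main} with $\na\phi$ and use $\int\rho u\cdot\na\phi_t=-\int\psi g_t$. This gives
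\begin{equation}\label{bog}
\int(g-\bar g)G+\frac d{dt}\int\rho u\cdot\na\phi
=\int\big(\rho u\otimes u:\na^2\phi+\rho f\cdot\na\phi-gu\cdot\na\psi-\psi\Sigma\big).
\end{equation}
Such test functions are classical; see \cite{L,FP1}.

\begin{lemma}\label{en}
We have
\begin{equation}\label{e1}
|E'+D|\le CR^\ka D^{1/2},\qquad E'+\tfrac12D\le CR^{2\ka}.
\end{equation}
There is a functional $\mathcal M$ such that
\begin{equation}\label{e2}
\Big|\mathcal M-\frac1{\beta-1}\int\rho^\beta\Big|\le CE^{1/2},\qquad \mathcal M'+\frac12\int P\le CR^\ka(1+D).
\end{equation}
For $t\ge t_0$,
\begin{equation}\label{e3}
E(t)\le CE(t_0)\exp(-cR^{-\ka}(t-t_0))+CR^{\nu+3\ka}.
\end{equation}
\end{lemma}

\begin{proof}
The energy identity $E'+D=\int\rho f\cdot u$ gives \eqref{e1}.

In \eqref{bog} take $g=k/\bar k$. Then $\bar g=1$ and $0\le g\le C$. Since $k_t+\dv(ku)=(1+\beta\lambda k)kd$, we have $\|\Sigma\|_2\le CD^{1/2}$. Moreover $\|\na\phi\|_\infty+\|\na^2\phi\|_p\le C$ for $p<\infty$, and
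\[
\|\psi\|_2+\|\na\psi\|_{1+\ka/2}\le C\|\rho u\|_{1+\ka/2}\le CR^\ka D^{1/2}.
\]
So the right side of \eqref{bog} is at most $CR^\ka(1+D)$. From $\int d=0$ we get $\int gG=-\int gP$, and therefore
\[
\int P+\frac1{\beta-1}\frac d{dt}\int\rho^\beta=-\int G=\int(g-1)G+\int gP .
\]
As $gP\le\frac12P+C$, we obtain \eqref{e2} with $\mathcal M=\frac1{\beta-1}\int\rho^\beta+\int\rho u\cdot\na\phi$.

If $\ga\ge\beta$, then $|\mathcal M|\le C(1+E)$. For small $c_0$, the quantity $\mathcal E=1+E+c_0R^{-\ka}\mathcal M$ is comparable to $1+E$. By \eqref{kin}, \eqref{e1} and \eqref{e2} it satisfies $\mathcal E'+cR^{-\ka}\mathcal E\le CR^{2\ka}$. If $\ga<\beta$, we use $\int P\le MR^{\ga-1}$ and get $E'+cR^{-\ka}E\le CR^{2\ka}+CR^{\ga-1-\ka}$. In both cases \eqref{e3} follows.
\end{proof}

\begin{lemma}\label{pr}
On every time interval $I$,
\begin{equation}\label{W}
\int_IW\,dt\le C\big(1+\sup_IE\big)^2\Big(1+|I|+\int_ID\,dt\Big).
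\end{equation}
\end{lemma}

\begin{proof}
If $\ga\le\beta$, then $W\le C(1+E)$ and there is nothing to prove. Let $\ga>\beta$ and take $g=kP$ in \eqref{bog}, so that $|\Sigma|\le Cg|d|$. With $q=\ga/(\ga-\beta)$ we have
\[
\frac1\ga+\frac1q<1,\qquad \|\rho\|_\ga\|g\|_q\le C(1+E),\qquad \|\phi\|_{W^{2,q}}\le C\|g\|_q .
\]
Also $\|\na\psi\|_s\le C\|\rho\|_\ga D^{1/2}$ for $1<s<\ga$. Hence the first three terms on the right of \eqref{bog} are bounded by $C(1+E)(1+D)$.

For the last term, let $\ga'=\ga/(\ga-1)$. Sobolev embedding gives
\[
\|\psi\|_{2\ga}\le C\|\rho u\|_{2\ga/(\ga+1)}\le C(1+E).
\]
Since $(2\ga-3\beta)\ga'\le2\ga-\beta$, we have $(k^{1/2}g)^{2\ga'}\le C(1+kP^2)$. Thus
\[
\int|\psi\Sigma|\le C\|\psi\|_{2\ga}\|k^{1/2}g\|_{2\ga'}D^{1/2}\le\tfrac14W+C(1+E)^2(1+D).
\]
Now write $W=\int Pd-\bar g\int G-\int(g-\bar g)G$. Here $\int Pd\le\frac14W+D$. Since $\int G=\int(\lambda d-P)$ and $\beta<\ga$, we have $|\bar g\int G|\le C(1+E)^2(1+D)$. Consequently
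\[
\tfrac12W\le\frac d{dt}\int\rho u\cdot\na\phi+C(1+E)^2(1+D).
\]
Finally $|\int\rho u\cdot\na\phi|\le\|\rho u\|_{2\ga/(\ga+1)}\|\na\phi\|_{2\ga'}\le C(1+E)^2$, and integration gives \eqref{W}.
\end{proof}

The next inequality is of the logarithmic type introduced for this model in \cite{HL}. The term $Q$ lets us prove it without any $L^p$ bound on the pressure. Put
\[
H=R^{1/2}A+N,\qquad V=|\na u|+k|G|,\qquad Z_p=N^{1/p}H^{1-2/p}.
\]

\begin{lemma}\label{log}
For $2<p<\infty$,
\begin{equation}\label{lp}
\|G\|_p+\|\om\|_p\le CR^{\beta/p}Z_p,\qquad \|V\|_p\le CR^{\beta+\ga}Z_p .
\end{equation}
For every $\ep>0$,
\begin{equation}\label{N}
(\log N)'+\frac{A^2}N\le CR^{1+\ep}N .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\bar G|\int k\le\int k|G-\bar G|+\int k|G|$. So \eqref{ell} gives $\|G\|_{H^1}+\|\om\|_{H^1}\le CH$. Also $\|G\|_2^2+\|\om\|_2^2\le CR^\beta N$. Now \eqref{lp} follows from \eqref{gn}, \eqref{dc} and $P\le R^\ga$.

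Multiply the second equation in \eqref{main} by $\dot u$ and integrate:
\[
A^2+\int\rho a\cdot f=-\int G\dv\dot u-\mu\int\om\curl\dot u+\int_{\partial\Om}G\,\dot u\cdot n .
\]
We use the identities
\[
\dv\dot u=k\dot G+\beta\lambda kd^2-\ga kPd+\operatorname{tr}(\na u)^2,\qquad \curl\dot u=\dot\om+\om d,
\]
together with $\dot k=\beta\lambda k^2d$, $kP=d-kG$, and $\dot u\cdot n=-u\cdot\na n\cdot u$ on $\partial\Om$. In addition, $d<0$ implies $G<-P$, so that
\[
\frac d{dt}\int Q(\rho)=-\int kP^2d\le\int kG^2|d| .
\]
Altogether,
\[
N'+2A^2\le C\int(|G|+|\om|)V^2+C\int_{\partial\Om}|G||u|^2+CA .
\]
By the trace theorem, the last two terms are at most $CNH$. Since $\|V\|_2^2\le CN$, H\"older's inequality and \eqref{lp} bound the first one by
\[
C(\|G\|_p+\|\om\|_p)\|V\|_2^{2-\frac2{p-2}}\|V\|_p^{\frac2{p-2}}
\le CR^{\frac\beta p+\frac{2(\beta+\ga)}{p-2}}NH .
\]
For large $p$ this is at most $CR^{\ep/2}NH\le A^2+CR^{1+\ep}N^2$, which proves \eqref{N}.
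\end{proof}

We come to the pointwise estimate of the flux.

\begin{lemma}\label{flux}
Let $t_1<t_2$ and
\[
\Theta=\log N(t_1)+R\int_{t_1}^{t_2}N\,dt,\qquad \Lambda=R+\log N(t_1)+\int_{t_1}^{t_2}N\,dt .
\]
For every $\ep>0$, every particle path $X$ and every interval $J\subset[t_1,t_2]$,
\begin{equation}\label{key}
\Big|\int_JG(X(t),t)\,dt\Big|\le C\Lambda^\ep\Theta .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\ep\le1$. Since $\log N\ge1$, the total variation of $\log N$ is at most $\log N(t_1)$ plus twice its positive variation. Also $H\le A^2/N+2RN$. Hence \eqref{N} gives
\begin{equation}\label{tv}
\sup_{[t_1,t_2]}\log N\le C\Lambda^3,\qquad \int_{t_1}^{t_2}\Big(H+\frac{|N'|}N\Big)dt\le CR^{\ep/2}\Theta .
\end{equation}
Fix a smooth function $\eta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set
\[
m=2(\beta+\ga)+5,\qquad \ell(t)=\Lambda^{-m}N(t)^{-1/2},\qquad K^\ell=K\,\eta(|x-y|/\ell).
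\]
Split $G=G^{\rm near}+G^{\rm far}$, where $G^{\rm near}(x)=\int K^\ell(x,y)\cdot\rho a\,dy$.

\emph{The far part.} The field $K(x,\cdot)$ is a gradient, so $\int K\cdot\na^\perp\om\,dy=0$. By Lemma \ref{green} and \eqref{main}, $G^{\rm far}$ differs by a constant from $\int(K-K^\ell)\cdot\rho a\,dy$. The kernel bounds give
\[
\|\na G^{\rm far}\|_\infty\le C\ell^{-1}\|\rho a\|_2,\qquad \|G^{\rm near}\|_2\le C\ell\|\rho a\|_2 .
\]
Average $G^{\rm far}=G-G^{\rm near}$ over $B(x,\ell)\cap\Om$ and use \eqref{lp}. For large $p$,
\begin{equation}\label{far}
\|G^{\rm far}\|_\infty\le C\ell^{-2/p}\|G\|_p+CH\le C\Lambda^{\frac{2m+\beta}p}N^{2/p}H^{1-2/p}+CH\le C\Lambda^{\ep/2}H .
\end{equation}

\emph{The near part.} Let $\Psi(t)=\int K^{\ell(t)}(X(t),y)\cdot\rho u\,dy$. Differentiating in Lagrangian variables, we find
\begin{equation}\label{near}
G^{\rm near}(X(t),t)=\Psi'-\int\rho u\cdot\big(\mathcal DK^\ell+\ell'\partial_\ell K^\ell\big)dy-\int K^\ell\cdot\rho f\,dy .
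\end{equation}
The bound \eqref{can} holds for $K^\ell$ as well. The kernels in \eqref{near} are therefore integrable, which justifies the differentiation.

Apply H\"older's inequality and \eqref{gn} with $p=5+\log(1/\ell)\le C\Lambda^3$. For $s=1$ and $s=3/2$ we get
\[
\int_{|x-y|<\ell}\frac{\rho|u|}{|x-y|^s}\,dy\le CR\,\ell^{2-s-2/p}\|u\|_p\le C\Lambda^{5/2}\ell^{2-s}N^{1/2}.
\]
With $s=1$ this shows that $|\Psi|\le C$, and that the term containing $\ell'$ is at most $C|N'|/N$. With $s=3/2$ we use $\|u\|_{C^{1/2}}\le C\|V\|_4$ and \eqref{lp}, and obtain
\[
\int\rho|u||\mathcal DK^\ell|\,dy\le C\Lambda^{\beta+\ga+5/2}\ell^{1/2}N^{3/4}H^{1/2}=CN^{1/2}H^{1/2}\le CH .
\]
The last term of \eqref{near} is at most $CR\ell\le C$. Integrating \eqref{far} and \eqref{near} over $J$ and using \eqref{tv}, we arrive at \eqref{key}.
\end{proof}

\begin{lemma}\label{dens}
A strong solution on $[0,T]$ whose data satisfy \eqref{B} obeys \eqref{abs} for $t\le T$, with $C(B)$, $t_*(B)$ and $B_*$ independent of $T$. Moreover,
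\begin{equation}\label{A}
N(t)+\int_t^{\min\{t+1,T\}}A^2\,ds\le C(B).
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=R^{(\beta-\ga)_+}\ge1$ and $\mathcal I=R^{\beta-\ka}$. Let $Y_*$ be as in Lemma \ref{ode}, and let $Y(t)=\theta(\max\rho(t))$. Since $\mathcal I/\tau\le R^{\ga-\ka}$, there is a constant $R_*$, independent of $B$, such that
\begin{equation}\label{Y}
\mathcal I\le Y_*,\qquad Y_*+\mathcal I\le\theta(R/2)\qquad\text{for }R\ge R_* .
\end{equation}
We shall enlarge $R_*$ below.

\emph{Step 1: one window.} Suppose that $\rho\le R$ and $E\le R^{\nu+4\ka}$ on $[t_0,T]$. We claim that every interval $I\subset[t_0,T]$ with $|I|\le\tau$ satisfies
\begin{equation}\label{win}
\int_IN\,dt\le CR^{\beta-1-13\ka}.
\end{equation}
By \eqref{e1}, $\int_ID\,dt\le CR^{\nu+4\ka}+CR^{2\ka}\tau$. If $\ga\ge\beta$, then \eqref{W} and \eqref{eq} give $\int_IN\,dt\le CR^{13\ka}$, which is \eqref{win}. If $\ga<\beta$, then $W\le CR^{(2\ga-\beta-1)_+}$. So
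\[
\int_I(1+D+W)\,dt\le CR^{\max\{\ga-1,\beta-\ga\}+4\ka}=CR^{\beta-1-22\ka},
\]
and \eqref{win} follows again.

For $t\ge t_0+1$, choose $s\in[t-1,t]$ with $N(s)\le\int_{t-1}^tN$, and integrate \eqref{N} from $s$ to $t$ with $\ep=\ka$. This gives
\begin{equation}\label{logN}
\log N(t)\le CR^{\beta-12\ka}.
\end{equation}
If $\log N(t_0)\le R^{\beta-12\ka}$, then \eqref{logN} also holds on $[t_0,t_0+1]$.

On a window of length at most $\tau$ where \eqref{logN} holds, Lemma \ref{flux} with $\ep=\ka/\beta$ bounds the flux integrals by $CR^{\beta-11\ka}$. This is at most $\mathcal I$ if $R_*$ is large. Applying Lemma \ref{ode} along every particle path, we get
\begin{equation}\label{step}
Y(t+\tau)\le\max\{Y(t)-\mathcal I,Y_*\},\qquad Y(s)\le Y(t)+\mathcal I\quad(t\le s\le t+\tau),
\end{equation}
as long as the times involved do not exceed $T$.

\emph{Step 2: boundedness.} Let $R=\max\{R_1,\sup_{[0,T]}\|\rho\|_\infty\}$. Choose $R_1=R_1(B)\ge R_*$ so large that $Y(0)\le R^{\beta-\ka}$, that $\log N(0)\le R^{\beta-12\ka}$, and that \eqref{e3} gives $E\le R^{\nu+4\ka}$ on $[0,T]$. Then \eqref{Y} and \eqref{step} give $\rho\le R/2$ on $[0,T]$. Hence $R=R_1$. Now \eqref{logN} and \eqref{N} yield \eqref{A} and the first bound in \eqref{abs}.

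\emph{Step 3: absorption.} Suppose that $\rho\le R$ from some time on, where $R_*\le R\le R_1$. By \eqref{e3} and Step 2, and for $R_*$ large, we have $E\le R^{\nu+4\ka}$ after a delay depending only on $B$. One unit of time later, \eqref{step} holds. After at most $1+\theta(R)/\mathcal I$ further windows we have $Y\le Y_*$, and from then on $\rho\le R/2$.

Finitely many repetitions give $\rho\le R_*$. One more application of \eqref{e3} and \eqref{logN}, with $R=R_*$, bounds $N$ independently of $B$. This proves the second bound in \eqref{abs}.
\end{proof}

\section{A Priori Estimates (II): Higher Order Estimates}

From now on constants may also depend on $B$ and on $\|f\|_{W^{1,\infty}}$. They do not depend on $\min\rho_0$, except in the proof of Lemma \ref{glob}. Let $\sigma(t)=\min\{1,t\}$. The first estimate is Hoff's \cite{H}, with a boundary correction as in \cite{CL}.

\begin{lemma}\label{hoff}
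A strong solution on $[0,T]$ with data satisfying \eqref{B} obeys
\begin{equation}\label{h1}
\sigma\big(\|G\|_{H^1}^2+\|\om\|_{H^1}^2\big)(t)+\int_t^{\min\{t+1,T\}}\big(\sigma\|\dot u\|_{H^1}^2+\|G\|_{W^{1,4}}+\|\om\|_{W^{1,4}}\big)ds\le C .
\end{equation}
\end{lemma}

\begin{proof}
Extend $n$ smoothly to $\Om$. Put $b=(u\cdot\na n\cdot u)n$ and $w=\dot u+b$, so that $w\cdot n=0$ on $\partial\Om$. Let $y=1+\int\rho|w|^2$ and $U=1+|u|+|\na u|$. By Lemma \ref{dens}, $y$ is comparable to $1+A^2$, and
\[
\|G\|_{H^1}+\|\om\|_{H^1}+\|U\|_4+\|u\|_\infty\le Cy^{1/2}.
\]
Applying $D_t$ to the second equation in \eqref{main} gives
\[
\rho\dot w=\na\dot G+\mu\na^\perp\dot\om+\mathcal F+\rho(\dot b+\dot f),\qquad |\mathcal F|\le C|\na u|(|\na G|+|\na\om|),
\]
with $\dot\om=0$ on $\partial\Om$. This is understood weakly, against tangent $H^1$ fields. Moreover,
\[
|\dot G-h\dv w|+|\dot\om-\curl w|\le CU^2,\qquad |\dot b|+|\dot f|\le C(1+|u|)(1+|u|^2+|w|).
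\]
Testing with $w$ and using \eqref{dc}, we obtain
\begin{equation}\label{y}
y'+c\|w\|_{H^1}^2\le Cy^2 .
\end{equation}
By \eqref{A}, the integral of $y$ over unit intervals is bounded. The uniform Gr\"onwall lemma gives $\sigma y\le C$. Since $\|b\|_{H^1}\le Cy$, we then get the bound on $\int\sigma\|\dot u\|_{H^1}^2$.

Finally, by \eqref{ell} and interpolation between $L^2$ and $L^8$,
\[
\|G\|_{W^{1,4}}+\|\om\|_{W^{1,4}}\le C(1+A)^{1/3}(1+\|\dot u\|_{H^1})^{2/3}.
\]
H\"older's inequality in time and $\int_0^1s^{-2/3}ds<\infty$ complete the proof.
\end{proof}

\begin{lemma}\label{glob}
Regular data generate a global strong solution. On $[0,T]$ its norms and $\max(1/\rho)$ are bounded in terms of $T$, $\|\rho_0\|_{H^2}$, $\|u_0\|_{H^2}$ and $1/\min\rho_0$.
\end{lemma}

\begin{proof}
For regular data $y(0)$ is finite. So \eqref{y} bounds $y$ in $L^\infty(0,T)$ and $\dot u$ in $L^2(0,T;H^1)$. Thus $F=1+\|G\|_{W^{1,4}}+\|\om\|_{W^{1,4}}$ is bounded in $L^2(0,T)$, and \eqref{main} bounds $\rho$ from below.

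Write $\theta=\theta(\rho)$ and $z=e+\|\na\theta\|_4$. By \eqref{main} and \eqref{dc},
\[
z'\le C(1+\|\na u\|_\infty)z+F,\qquad \|u\|_{W^{2,4}}\le CFz .
\]
With \eqref{bkm} this gives $(\log z)'\le CF\log z+CF^2$. Hence $z$ is bounded, and $u$ is bounded in $L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,4})$. Differentiating \eqref{main} twice and using \eqref{ell} with $j=1$, we get
\[
\frac d{dt}\|\theta\|_{H^2}\le C(1+\|u\|_{W^{2,4}})(1+\|\theta\|_{H^2})+C\|\dot u\|_{H^1}.
\]
So $\rho$ is bounded in $H^2$. Then $u$ is bounded in $L^2(0,T;H^3)$ by \eqref{ell} and elliptic regularity, and $u_t=\dot u-u\cdot\na u$ is bounded in $L^2(0,T;H^1)$. Lemma \ref{loc} continues the solution for all time.
\end{proof}

\section{A Priori Estimates (III): Compactness of the Density}

Fix $\bar R>0$. For $r,\rho\in(0,\bar R]$ set
\[
z=\exp\frac{\theta(r)-\theta(\rho)}{2\mu},\qquad \Gamma(z)=\int_1^ze^{-L/s}\,ds,\qquad \Phi(r,\rho)=\rho\,|\Gamma(z)| .
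\]
Let $\Phi^+=\Phi$ when $\rho\le r$, and $\Phi^+=0$ otherwise.

\begin{lemma}\label{phi}
For $L=L(\bar R)$ large, the following hold.

1) $c|r-\rho|\le\Phi(r,\rho)\le C|r-\rho|$.

2) $\Phi^+$ extends continuously to $[0,\bar R]^2$ and is convex in $\rho$.
\end{lemma}

\begin{proof}
We have $\rho z=r\exp\frac{r^\beta-\rho^\beta}{2\mu\beta}$. The map $s\mapsto s\exp\frac{s^\beta}{2\mu\beta}$ is bi-Lipschitz on $[0,\bar R]$, so $\rho|z-1|$ is comparable to $|r-\rho|$. Also $|\Gamma(z)|$ is comparable to $|z-1|$ on $(0,\infty)$. This proves 1). Continuity follows from 1) and from $\Gamma(z)/z\to1$ as $z\to\infty$.

Let $\chi=1+\rho^\beta/2\mu$, so that $\partial_\rho z=-z\chi/\rho$. For $\rho<r$,
\[
\partial_\rho^2\Phi=\frac{z\Gamma'(z)}\rho\Big[\Big(1+\frac Lz\Big)\chi^2-\chi-\rho\chi'\Big].
\]
Here $\chi\ge1$, $1/z\ge\rho/C$ and $\rho\chi'\le C\rho$, with $C$ independent of $L$. So the bracket is nonnegative for large $L$. A nonnegative convex function on $(0,r]$ that vanishes at $r$ remains convex when extended by zero.
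\end{proof}

Given a strong solution and a continuous function $r_0>0$ on $\overline\Om$, we define the \emph{comparison density} $r$ by solving, along the paths of $u$,
\begin{equation}\label{r}
D_t\theta(r)+r^\ga=-G,\qquad r|_{t=0}=r_0 .
\end{equation}

\begin{lemma}\label{comp}
Let $(\rho,u)$ be a global strong solution with data satisfying \eqref{B}.

1) There is $\bar R$, depending on $r_0$ only through an upper bound for it, such that $r,\rho\le\bar R$ for all times.

2) Let $r_0$ range over a precompact subset of $C(\overline\Om)$ with a positive lower bound, and let $\tau>0$. Then all the functions $r(t)$, $0\le t\le\tau$, lie in a set of the same kind. This set does not depend on the solution.

3) With $\Phi$ associated with $\bar R$, the function $\mathcal Y(t)=\int\Phi(r,\rho)$ is nonincreasing. If $r_0\ge\rho_0$, then $r\ge\rho$ and $\mathcal Y'\le-c\mathcal Y^{\ga+1}$. In that case
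\begin{equation}\label{mem}
\|r(t)-\rho(t)\|_1\le Ct^{-1/\ga}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{h1}, the integral of $\|G\|_\infty$ over unit intervals is bounded. Lemma \ref{ode} then gives 1), and \eqref{r} bounds $r$ from below on $[0,\tau]$.

Consider two paths $X_1,X_2$ at distance $\delta$ at some time in $[0,\tau]$. By \eqref{ll}, \eqref{h1} and Osgood's lemma, they stay within $C\delta^\alpha$ of each other on $[0,\tau]$, where $C$ and $\alpha>0$ depend on $\tau$. Since $r^\ga$ is an increasing function of $\theta(r)$,
\[
\frac d{dt}\big|\theta(r(X_1))-\theta(r(X_2))\big|\le|G(X_1)-G(X_2)|\le C\|G\|_{W^{1,4}}\delta^{\alpha/2}.
\]
So $r(t)$ has a uniform modulus of continuity, which proves 2).

Subtracting \eqref{main} from \eqref{r} eliminates the flux:
\[
2\mu\,\dot z=-z(r^\ga-\rho^\ga).
\]
In particular $z-1$ keeps its sign along each path. The measure $\rho\,dx$ is transported by the flow, so
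\[
\mathcal Y'=-\frac1{2\mu}\int\rho z\,e^{-L/z}\,|r^\ga-\rho^\ga|\le0 .
\]
If $r\ge\rho$, then $z\ge1$ and $\rho z\ge r$. The integrand is then at least $e^{-L}(r-\rho)^{\ga+1}$. H\"older's inequality and Lemma \ref{phi} finish the proof.
\end{proof}

\begin{lemma}\label{lim}
Let $(\rho_j,u_j)$ be global strong solutions of mass $M$. Suppose that their data satisfy \eqref{B} and converge in $L^1\times L^2$ to $(\rho_0,u_0)$. Then a subsequence converges in $C([0,T];L^1)\times C([s,T];H^1)$, for all $0<s<T$, to a bounded solution with data $(\rho_0,u_0)$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose a continuous $r_0$ with $0<r_0\le B+1$ and $\|r_0-\rho_0\|_1<\delta$. Let $r_j$ be the corresponding comparison densities. By Lemmas \ref{phi} and \ref{comp}, $\|r_j(t)-\rho_j(t)\|_1\le C\delta$ for large $j$, and the functions $r_j(t)$, $t\le T$, lie in a compact set. Hence $\{\rho_j(t):j\ge1,\ t\le T\}$ is precompact in $L^1$.

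For $t\ge s$, the functions $G_j(t)$ and $\om_j(t)$ are bounded in $H^1$ by \eqref{h1}. Since $d_j=k(\rho_j)(G_j+P(\rho_j))$, estimate \eqref{dc} shows that the velocities $u_j(t)$ lie in a compact subset of $H^1$.

By \eqref{ns} and \eqref{A}, the derivatives $\partial_t\rho_j$ and $\partial_t(\rho_ju_j)$ are bounded in $L^2(0,T;H^{-1})$. By \eqref{h1}, $\partial_tu_j$ is bounded in $L^2(s,T;L^2)$. The Arzel\`a--Ascoli theorem gives the asserted convergence, and also that of $\rho_ju_j$ in $C([0,T];H^{-1})$. All terms in \eqref{ns} pass to the limit, and the bounds persist by lower semicontinuity.
\end{proof}

\section{Proofs of Theorems \ref{t1}--\ref{t3}}

Let $S_\ep$ be the Neumann heat semigroup on $\Om$. Its kernel $p_\ep(x,y)$ is positive and symmetric, has integral one, and concentrates on the diagonal as $\ep\to0$. Let $\mathbf S_\ep$ be the semigroup on $L^2$ generated by the form $\int((\dv v)^2+(\curl v)^2)$ on tangent $H^1$ fields. It is uniformly bounded on these fields, and $\|\mathbf S_\ep v-v\|_2\le C\sqrt\ep\|v\|_{H^1}$. If $\rho_0\ge0$ has mass $M$, then $(S_\ep\rho_0,\mathbf S_\ep u_0)$ are regular data of mass $M$.

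\begin{proof}[Proof of Theorem \ref{t1}]
For regular data, combine Lemmas \ref{dens} and \ref{glob}. For general data, apply Lemma \ref{lim} to the strong solutions with data $(S_{1/j}\rho_0,\mathbf S_{1/j}u_0)$. These data satisfy \eqref{B} with $CB$ in place of $B$, and \eqref{abs} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Consider a strong solution with data satisfying \eqref{B}, and let $t\ge t_*(B)+\tau$ with $\tau\ge1$. Restart the solution at time $t-\tau$, where it lies in the ball of radius $B_*$. Apply Lemma \ref{comp} with the constant $r_0=B_*$. We obtain a compact set $\mathcal K_\tau\subset C(\overline\Om)$ and a function $r\in\mathcal K_\tau$ such that
\begin{equation}\label{app}
r\ge\rho(t),\qquad \|r-\rho(t)\|_1\le C\tau^{-1/\ga}.
\end{equation}
By \eqref{h1} we also have $\|G(t)\|_{H^1}+\|\om(t)\|_{H^1}\le C$. Neither $\mathcal K_\tau$ nor $C$ depends on $B$.

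Now let $(\rho_j,u_j)$ be strong solutions whose data have size at most $B_j$, and let $t_j-t_*(B_j)\to\infty$. By \eqref{app}, the sequence $\rho_j(t_j)$ is totally bounded in $L^1$. As in Lemma \ref{lim}, $u_j(t_j)$ is then precompact in $H^1$. Let $\mathcal A$ be the set of limits of all such sequences. It is nonempty, and a diagonal argument shows that it is compact.

If 1) failed for strong solutions, we would obtain such a sequence staying away from $\mathcal A$, which is impossible. The other solutions in Theorem \ref{t1} are limits of strong ones, so 1) holds for them too.

The bounds in 2) pass to the limit. So does \eqref{app}: for each $(\rho,u)\in\mathcal A$ and each integer $\tau\ge1$ there is a continuous $r_\tau\ge\rho$ with $\|r_\tau-\rho\|_1\le C\tau^{-1/\ga}$. Hence $\rho=\inf_\tau r_\tau$ almost everywhere, and this infimum is upper semicontinuous.

For 3), let $(\rho_j,u_j)(t_j)$ converge to a point of $\mathcal A$. For each integer $i$, the sequence $(\rho_j,u_j)(t_j-i)$ is precompact. By Lemma \ref{lim} and a diagonal argument, a subsequence of $(\rho_j,u_j)(t_j+\cdot)$ converges to a bounded solution on $\mathbb R$. Its values belong to $\mathcal A$ by definition.
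\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Here constants may depend on the period $T$.

\emph{Step 1: the period map.} Let
\[
\mathcal C=\Big\{(\varrho,v)\in C(\overline\Om)\times H^1:\ \varrho\ge0,\ \int\varrho=M,\ v\cdot n=0\Big\}.
\]
Define $\Pi_\ep(\varrho,v)=(\rho,u)(T)$, where $(\rho,u)$ is the strong solution with data $(S_\ep\varrho,\mathbf S_\ep v)$. By Lemma \ref{glob}, $\Pi_\ep$ maps bounded subsets of $\mathcal C$ to bounded subsets of $H^2\times H^2$. It is continuous, by the usual $L^2$ energy estimate for the difference of two strong solutions and interpolation. So $\Pi_\ep:\mathcal C\to\mathcal C$ is a compact map.

We deform it to a constant by composing with
\[
\mathcal H_s(\varrho,v)=\begin{cases}(2s\varrho+(1-2s)M/|\Om|,\ 0),&0\le s\le\frac12,\\ (\varrho,\ (2s-1)v),&\frac12\le s\le1.\end{cases}
\]
We claim that there is $B_1$ with the following property. For every $B$ and all $\ep\le\ep(B)$, any fixed point of $\mathcal H_s\Pi_\ep$ with $\|\varrho\|_\infty+\|v\|_{H^1}\le B$ satisfies $\|\varrho\|_\infty+\|v\|_{H^1}\le B_1$.

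\emph{Step 2: proof of the claim.} Let $(\rho,u)$ be the solution associated with such a fixed point. The maximum principle and Jensen's inequality give
\begin{equation}\label{kick}
\max\rho(0)\le\max\rho(T),\qquad \int\rho(0)^p\le\int\rho(T)^p\quad(p=\beta,\ga).
\end{equation}
Also $\|u(0)\|_{H^1}\le C\|u(T)\|_{H^1}$.

By Lemma \ref{dens}, $(\rho,u)(T)$ is bounded in $L^\infty\times H^1$ in terms of $B$. In particular $|u(T)|^2$ lies in a fixed compact subset of $L^1$. Hence
\[
\int S_\ep\rho(T)\,|\mathbf S_\ep u(T)|^2-\int\rho(T)|u(T)|^2\to0\qquad(\ep\to0),
\]
uniformly over these solutions. If $s\le\frac12$, the initial kinetic energy is zero. So in all cases $E(0)\le E(T)+1$ for $\ep\le\ep(B)$. The remaining constants in this step do not depend on $B$.

Let $R=\max\{R_2,\sup_{[0,T]}\|\rho\|_\infty\}$, with $R_2$ large. By \eqref{e1},
\[
\int_0^T(D+|E'|)\,dt\le CR^{2\ka}.
\]
By \eqref{e2}, \eqref{kick} and \eqref{kin}, $\int_0^TE\,dt\le CR^{3\ka}+C\sup E^{1/2}$. Therefore $\sup E\le CR^{3\ka}$. Then \eqref{W} and \eqref{eq} give $\int_0^TN\,dt\le CR^{9\ka}$.

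Integrating \eqref{N} from a time where $N$ is minimal, we find $\log N(T)\le CR^{1+10\ka}$. By \eqref{eq}, $N(0)\le CR^C(1+\|u(0)\|_{H^1}^2)\le CR^CN(T)$. So the same bound holds for $\log N(0)$. Lemma \ref{flux} now bounds all flux integrals on $[0,T]$ by $\mathcal I=R^{1+12\ka}$, provided $R_2$ is large.

Let $Y=\theta(\max\rho)$. Lemma \ref{ode} with $\tau=T$, together with \eqref{kick}, gives
\[
Y(0)\le Y(T)\le\max\{Y(0)-\mathcal I,Y_*\}.
\]
Hence $Y(0)\le Y_*$ and $\sup Y\le Y_*+\mathcal I$. Since $1+12\ka<\min\{\beta,\ga\}$, the last quantity is at most $\theta(R/2)$ for large $R_2$. Thus $R=R_2$ and $N(T)\le C$, which proves the claim.

Take $B=B_1+1+M/|\Om|$. No map $\mathcal H_s\Pi_\ep$ has a fixed point on the sphere of radius $B$ in $\mathcal C$, and $\mathcal H_0\Pi_\ep$ is a constant inside the ball. By homotopy invariance of the fixed point index on convex sets \cite{GD}, $\Pi_\ep$ has a fixed point in this ball for all small $\ep$. We thus obtain $\ep_j\to0$ and strong solutions with uniformly bounded data such that
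\begin{equation}\label{per}
\rho_j(0)=S_{\ep_j}\rho_j(T),\qquad u_j(0)=\mathbf S_{\ep_j}u_j(T).
\end{equation}

\emph{Step 3: the sequence $\rho_j(T)$ is precompact in $L^1$.} Let $r_j^0$ be a large constant $r_*\ge\sup_j\max\rho_j(T)$. Given $r_j^i$, let $r_j^{i+1}$ be the value at time $T$ of the comparison density for $(\rho_j,u_j)$ that starts from $S_{\ep_j}r_j^i$. Induction on $i$ gives three facts:
\begin{itemize}
\item $r_j^i\ge\rho_j(T)$, by \eqref{per} and Lemma \ref{comp};
\item $r_j^i\le r_*$ if $r_*$ is large, by Lemma \ref{ode} with $\tau=T$ and \eqref{h1};
\item for fixed $i$, the set $\{r_j^i\}_j$ is precompact in $C(\overline\Om)$ and has a positive lower bound, by Lemma \ref{comp} and the strong continuity of $S_\ep$ on $C(\overline\Om)$.
\end{itemize}
By the second fact, one $\bar R$ and one $\Phi$ serve for all $i$ and $j$. Put $\mathcal Y_j^i=\int\Phi^+(r_j^i,\rho_j(T))$. Convexity of $\Phi^+$ in its second variable gives
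\begin{align*}
\int\Phi^+\big(S_{\ep_j}r_j^i,\rho_j(0)\big)
&\le\iint p_{\ep_j}(x,y)\,\Phi^+\big(S_{\ep_j}r_j^i(x),\rho_j(y,T)\big)\,dy\,dx\\
&=\mathcal Y_j^i+o(1)\qquad(j\to\infty).
\end{align*}
The last equality uses the uniform continuity of $\Phi^+$, the third fact and the concentration of $p_{\ep_j}$.

Let $\mathcal Y^i=\limsup_j\mathcal Y_j^i$. Lemma \ref{comp} now gives
\[
\mathcal Y^{i+1}\le\mathcal Y^i\big(1+cT(\mathcal Y^i)^\ga\big)^{-1/\ga},
\]
and hence $\mathcal Y^i\le Ci^{-1/\ga}$. So $\limsup_j\|r_j^i-\rho_j(T)\|_1\le Ci^{-1/\ga}$ for every $i$. By the third fact, $\{\rho_j(T)\}$ is totally bounded in $L^1$.

\emph{Step 4: the limit.} Along a subsequence, $(\rho_j,u_j)(T)$ converges in $L^1\times L^2$. By \eqref{per}, $(\rho_j,u_j)(0)$ has the same limit. Lemma \ref{lim} gives a bounded solution on $[0,T]$ with $(\rho,\rho u)(0)=(\rho,\rho u)(T)$. Its periodic extension is the required solution.
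\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} G. Cai, J. Li, Existence and exponential growth of global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D bounded domains, Indiana Univ. Math. J. 72 (2023).

\bibitem{FHL} J. Fan, X. Huang, M. Lei, Global strong solvability of the two-dimensional compressible Navier--Stokes equations for large initial data, arXiv:2611.29893.

\bibitem{FJLL1} X. Fan, S. Jiang, J. Li, B. L\"u, Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity, arXiv:2611.20577.

\bibitem{FJLL2} X. Fan, S. Jiang, J. Li, B. L\"u, Global dynamics of large smooth solutions to the two-dimensional compressible Navier--Stokes system with Navier-slip boundary conditions, arXiv:2611.20264.

\bibitem{FLL} X. Fan, J. Li, J. Li, Global existence of strong and weak solutions to 2D compressible Navier--Stokes system in bounded domains with large data and vacuum, Arch. Ration. Mech. Anal. 245 (2022).

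\bibitem{FLW} X. Fan, J. Li, X. Wang, Large-time behavior of the 2D compressible Navier--Stokes system in bounded domains with large data and vacuum, preprint.

\bibitem{FMPS} E. Feireisl, \v S. Matu\v s\r u-Ne\v casov\'a, H. Petzeltov\'a, I. Stra\v skraba, On the motion of a viscous compressible fluid driven by a time-periodic external force, Arch. Ration. Mech. Anal. 149 (1999).

\bibitem{FP1} E. Feireisl, H. Petzeltov\'a, Bounded absorbing sets for the Navier--Stokes equations of compressible fluid, Comm. Partial Differential Equations 26 (2001).

\bibitem{FP2} E. Feireisl, H. Petzeltov\'a, Asymptotic compactness of global trajectories generated by the Navier--Stokes equations of a compressible fluid, J. Differential Equations 173 (2001).

\bibitem{GD} A. Granas, J. Dugundji, Fixed Point Theory, Springer, 2003.

\bibitem{H} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995).

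\bibitem{HZ} D. Hoff, M. Ziane, The global attractor and finite determining nodes for the Navier--Stokes equations of compressible flow with singular initial data, Indiana Univ. Math. J. 49 (2000).

\bibitem{HL} X. Huang, J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data, J. Math. Pures Appl. 106 (2016).

\bibitem{Lei} Q. Lei, Global strong solutions to the three-dimensional axisymmetric compressible Navier--Stokes equations with large initial data and vacuum, arXiv preprint, September 2025.

\bibitem{LLY} Q. Li, Z. Liang, Z. Ye, Global large-data strong solutions to the 2D barotropic compressible Navier--Stokes equations with linear bulk viscosity, arXiv:2611.29247.

\bibitem{L} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2, Oxford University Press, 1998.

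\bibitem{MP} P. B. Mucha, M. Pokorn\'y, On a new approach to the issue of existence and regularity for the steady compressible Navier--Stokes equations, Nonlinearity 19 (2006).

\bibitem{NS} A. Novotn\'y, I. Stra\v skraba, Introduction to the Mathematical Theory of Compressible Flow, Oxford University Press, 2004.

\bibitem{SS} R. Salvi, I. Stra\v skraba, Global existence for viscous compressible fluids and their behavior as $t\to\infty$, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 40 (1993).

\bibitem{So} V. A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, J. Soviet Math. 14 (1980).

\bibitem{VK} V. A. Vaigant, A. V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, Siberian Math. J. 36 (1995).

\bibitem{V} A. Valli, Periodic and stationary solutions for compressible Navier--Stokes equations via a stability method, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 10 (1983).

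\bibitem{Y} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, USSR Comput. Math. Math. Phys. 3 (1963).

\bibitem{Z} A. A. Zlotnik, Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations, Differ. Equ. 36 (2000).

\end{thebibliography}

\end{document}
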